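\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{Kirchberg algebras as quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}

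\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{abstract}
We prove that for $0<|q|\leq 1/6$ a unital Kirchberg algebra satisfies the Universal Coefficient Theorem if and only if it carries an ergodic action of the compact quantum group $SU_q(2)^6$. The proof rests on a dichotomy valid for all $0<|q|<1$: a quantum homogeneous space of $SU_q(2)$ either has a non-zero ideal of type I or is a Kirchberg algebra. For $0<|q|\leq 1/5$ we also determine the simple homogeneous spaces of $SU_q(2)$ itself with finitely generated $K$-theory. They are exactly the simple unital graph $C^*$-algebras. In particular, $SU_q(2)$ acts ergodically on every simple Cuntz--Krieger algebra.
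\end{abstract}

\maketitle

\section{Introduction}

A compact group acts transitively on a compact space exactly when the only invariant continuous functions are the constants. For this reason a unital $C^*$-algebra with an ergodic action of a compact quantum group is called a \emph{quantum homogeneous space} (\cite{Pod}, \cite{Boca}). It is a basic problem to decide which $C^*$-algebras are of this kind. For classical groups there is a strong obstruction, due to H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HKLS}: the algebra must have a tracial state. Wang \cite{Wang} found that the obstruction disappears for quantum groups, by showing that free unitary quantum groups act ergodically on the Cuntz algebras $O_N$.

Recently Freslon, Gerontogiannis and Skalski \cite{FGS} met the same phenomenon in noncommutative geometry. They attach to the log-Laplacian on a Cuntz--Krieger algebra $O_A$ a compact quantum group $\QG_A^\infty$, and prove that its action is ergodic for the Cuntz algebras. They also show that the action is not ergodic for the Fibonacci matrix, and ask about conditions on $A$ which force ergodicity. This leaves open whether a general Cuntz--Krieger algebra is a quantum homogeneous space at all.

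One can also fix the quantum group and ask for its homogeneous spaces. Those of $SU(2)$ are all of type I, by Wassermann's classification \cite{Was}. For Woronowicz's deformation $SU_q(2)$ \cite{Wor}, the work of Podle\'s \cite{Pod}, Tomatsu \cite{Tom} and Bichon--De Rijdt--Vaes \cite{BDV} was completed by De Commer and Yamashita \cite{DCY}, who classified the ergodic actions by weighted graphs. They computed the $K$-theory of the algebras and determined which of them are of type I. The remaining algebras are given by generators and relations, and to our knowledge their structure has not been determined in general. Those coming from graphs with one vertex are Cuntz--Pimsner algebras of Temperley--Lieb subproduct systems, studied in \cite{HN} and \cite{AGN}.

Here we address both problems. Recall that a \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $C^*$-algebra. Our main result says that a single compact matrix quantum group acts ergodically on all the unital ones covered by the Kirchberg--Phillips classification, and on no others.

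\begin{thmx}\label{thmA}
Let $0<|q|\leq 1/6$. For a unital, simple, purely infinite $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is separable, nuclear and satisfies the Universal Coefficient Theorem (UCT);
\item $A$ admits an ergodic action of $SU_q(2)^6$;
\item $A$ admits a faithful ergodic action of $SU_q(2)^6$.
\end{enumerate}
\end{thmx}

There is no restriction on the $K$-groups, which may be arbitrary countable abelian groups, or on the class of the unit. We are not aware of an earlier result covering even all Cuntz--Krieger algebras, with the quantum group allowed to depend on the algebra. Theorem \ref{thmA} also gives a reformulation of the UCT problem for Kirchberg algebras: it asks whether every unital Kirchberg algebra is a homogeneous space of $SU_{1/6}(2)^6$.

The analytic core of the proof is a structure theorem for all ergodic actions of $SU_q(2)$.

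\begin{thmx}\label{thmB}
Let $0<|q|<1$ and let $SU_q(2)$ act ergodically on a unital $C^*$-algebra $B$. Then either $B$ has a non-zero ideal of type I, or $B$ is a Kirchberg algebra satisfying the UCT.
\end{thmx}

One copy of $SU_q(2)$ does not suffice for Theorem \ref{thmA}, because its homogeneous spaces have free $K_1$. When the $K$-theory is finitely generated, we can say exactly how far one copy goes.

\begin{thmx}\label{thmC}
Let $0<|q|\leq 1/5$. A simple unital $C^*$-algebra with finitely generated $K$-theory admits an ergodic action of $SU_q(2)$ if and only if it is isomorphic to a graph $C^*$-algebra. In particular, $SU_q(2)$ acts ergodically on $O_\infty$ and on every simple Cuntz--Krieger algebra.
\end{thmx}

Let us describe the methods and their origins. The generators of a homogeneous space of $SU_q(2)$ satisfy a deformation of the Cuntz--Krieger relations; compare the description of quantum spheres as graph algebras in \cite{HS}. To prove Theorem \ref{thmB} we compare the generators with creation operators on a Fock space, as is done for one-vertex graphs in \cite{VaV} and \cite{HN}, and then follow the outline of Cuntz's proof of pure infiniteness \cite{Cuntz}. The new ingredient is an identity which transports fullness along non-backtracking paths, with constants independent of their length.

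For Theorem \ref{thmA} we let $G=SU(3)\times SU(2)$ act on the edge spaces of six graphs, and take the $G$-fixed points in the tensor product of the six associated homogeneous spaces. By the work of Voigt \cite{Voigt} and Vergnioux--Voigt \cite{VV}, each tensor factor changes the $G$-equivariant $K$-theory by taking the kernel and cokernel of a matrix over the representation ring $R(G)$. These matrices are necessarily hermitian, which is the main obstacle. We remove it by using three factors to reach a module on which the fundamental representation of $SU(3)$ acts as $1$ and its conjugate as $0$. On such a module a hermitian matrix can act as an arbitrary one.

The paper is organised as follows. Section \ref{sec:prelim} recalls the classification of De Commer and Yamashita and the $K$-theoretic tools. In Section \ref{sec:structure} we prove Theorem \ref{thmB}, as a consequence of Proposition \ref{prop:trap} and Theorem \ref{thm:notrap}. Section \ref{sec:main} contains the proof of Theorem \ref{thmA}. In Section \ref{sec:one} we deduce Theorem \ref{thmC} and state some questions.

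\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a real number with $0<|q|<1$ and $\QG=SU_q(2)$. Tensor products of $C^*$-algebras are minimal, and inner products are linear in the second variable. For a group or module $N$ and a set $I$, we write $N^{(I)}$ for the direct sum of copies of $N$ indexed by $I$, and $n\delta_i$ for the element $n$ placed in position $i$. A matrix is \emph{locally finite} if each row and each column has finitely many non-zero entries.

\subsection{Actions of $SU_q(2)$}

The algebra $C(\QG)$ is generated by the entries of a unitary $2\times2$ matrix $u$ with $u_{11}=u_{22}^*$ and $u_{12}=-qu_{21}^*$. The quantum group $\QG$ is coamenable, so we need not distinguish between full and reduced completions. An \emph{action} of $\QG$ on $A$ is an injective coassociative $*$-homomorphism $\varphi:A\to C(\QG)\ot A$ such that $\varphi(A)(C(\QG)\ot1)$ spans a dense subspace. It is \emph{ergodic} if $A$ is unital and its fixed point algebra $A^{\QG}$ is $\C1$. It is \emph{faithful} if the slices $(\id\ot\psi)\varphi(a)$, for $a\in A$ and $\psi\in A^*$, generate $C(\QG)$. The same terms apply to $\QG^k$.

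Write $K_*^{\QG}(A)=K_*(\QG\ltimes A)$. Its even part is described by equivariant modules, and $[u]$ denotes the operation of tensoring by the fundamental representation. The next statement is the Pimsner--Voiculescu sequence of \cite[Theorem 7.1]{VV} for the dual of $\QG$, applied to $\QG\ltimes A$ and combined with Baaj--Skandalis duality. It comes from the strong Baum--Connes property proved in \cite{Voigt}.

\begin{thm}\label{thm:PV}
For every separable $\QG$-$C^*$-algebra $A$ there is a cyclic six-term exact sequence
\[
\cdots\longrightarrow K_i^{\QG}(A)\xrightarrow{\ [u]-2\ }K_i^{\QG}(A)\longrightarrow K_i(A)\longrightarrow K_{i+1}^{\QG}(A)\longrightarrow\cdots,
\]
in which the middle map forgets the action. It is induced by an exact triangle in $KK$, so $A$ satisfies the UCT whenever $\QG\ltimes A$ does.
\end{thm}

\begin{cor}\label{cor:UCT}
A unital $C^*$-algebra $A$ with an ergodic action of $\QG^k$ is separable, nuclear and satisfies the UCT.
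\end{cor}

\begin{proof}
By \cite{Boca}, the spectral subspaces of $A$ are finite dimensional and $\QG^k\ltimes A$ is a countable direct sum of algebras of compact operators. So $A$ is separable, and it is nuclear by \cite{DLRZ}. Since $\QG^k\ltimes A$ is an iterated crossed product by $\QG$, the UCT follows from $k$ applications of Theorem \ref{thm:PV}.
\end{proof}

\subsection{The algebra of a weighted graph}

We use the linear algebraic form of the graphs of \cite{DCY}. Our operator $J$ is $|q|^{1/2}$ times theirs.

\begin{definition}
A \emph{$q$-graph} $\Gamma$ consists of a countable non-empty set $V$, finite dimensional Hilbert spaces $E(v,w)$ for $v,w\in V$, and antilinear maps $J:E(v,w)\to E(w,v)$ such that
\begin{equation}\label{eq:J}
J^2=-q,\qquad \sum_{w\in V}\Tr\big(J^*J|_{E(v,w)}\big)=1+q^2\quad(v\in V).
\end{equation}
We require that the graph joining $v$ to $w$ when $E(v,w)\neq0$ is connected.
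\end{definition}

Choose an orthonormal basis in each $E(v,w)$ and call its elements \emph{edges} from $v$ to $w$. Nothing below depends on this choice. Let $E_v$ be the set of edges leaving $v$, and $t(e)$ the endpoint of $e$. The \emph{degree} $\deg v=|E_v|$ is also the number of edges arriving at $v$. By \eqref{eq:J}, a unit vector $\eta$ satisfies $q^2=\|J^2\eta\|^2\leq(1+q^2)\|J\eta\|^2$, so $\deg v\leq d_q:=(q+q^{-1})^2$.

Let $\cB=\cB(\Gamma)$ be the universal $C^*$-algebra generated by mutually orthogonal projections $p_v$ and elements $z_\eta=p_vz_\eta p_w$, depending linearly on $\eta\in E(v,w)$, subject to the following relations. With $y_\eta:=z_{J\eta}^*$, for all $v\in V$ and $e,f\in E_v$,
\begin{gather}
z_e^*z_f+y_e^*y_f=\delta_{ef}\,p_{t(e)},\label{eq:rel1}\\
\sum_{e\in E_v}z_ez_e^*=\sum_{e\in E_v}y_ey_e^*=p_v,\qquad\sum_{e\in E_v}z_ey_e^*=0.\label{eq:rel2}
\end{gather}
These say that the matrix $U^v$ with columns $(y_e,z_e)^t$, $e\in E_v$, is a unitary from $\bigoplus_ep_{t(e)}$ to $p_v\oplus p_v$. Note that $y_{J\eta}=-qz_\eta^*$ and that $\|z_\eta\|,\|y_\eta\|\leq\|\eta\|$.

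\begin{thm}[{\cite[Theorem 2.4 and Section 5]{DCY}}]\label{thm:DCY}
The projections $p_v$ are non-zero, and the formulae $\varphi(p_v)=1\ot p_v$ and $\varphi(U^v)=(u\ot1)(1\ot U^v)$ define an action of $\QG$ on $\cB$ with fixed point algebra $c_0(V)$. In particular $\QG$ acts ergodically on $p_o\cB p_o$ for each $o\in V$. Every ergodic action of $\QG$ is isomorphic to one of these.
\end{thm}

We always fix a base vertex $o$ and write $B=B(\Gamma)=p_o\cB p_o$. By \eqref{eq:rel1} and connectedness, each $p_v$ is full in $\cB$. Relation \eqref{eq:rel1} can be rewritten as
\begin{equation}\label{eq:wick}
z_e^*z_f=\delta_{ef}\,p_{t(e)}-z_{Je}z_{Jf}^*.
\end{equation}
Hence $\cB$ is the closed span of the elements $z_\mu z_\nu^*$, where $\mu,\nu$ are paths, $z_{e_1\cdots e_m}=z_{e_1}\cdots z_{e_m}$, and vertices count as paths of length zero. The \emph{gauge action} of $\T$ is given by $\gamma_t(z_\eta)=tz_\eta$. An element $x$ has \emph{degree} $k$ if $\gamma_t(x)=t^kx$ for all $t$.

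The standard representation of $C(\QG)$ on $\ell^2(\N)$ has a vector state $\psi$ with $\psi(u_{21})=1$ and $\psi(u_{22})=0$. Then $(\psi\ot\id)\varphi(z_\eta)=y_\eta$, so $\|y_\eta\|\leq\|z_\eta\|$, and \eqref{eq:rel1} gives
\begin{equation}\label{eq:lower}
\|z_\eta\|^2\geq\tfrac12\|\eta\|^2.
\end{equation}

\subsection{Symmetries of the graph and $K$-theory}

Let $G$ be a compact metrisable group. An \emph{action} of $G$ on $\Gamma$ is a family of unitary representations on the spaces $E(v,w)$ which commute with $J$. It induces an action $z_\eta\mapsto z_{g\eta}$ on $\cB$, which fixes the $p_v$ and commutes with $\varphi$. Define a locally finite matrix over the representation ring $R(G)$ by
\[
(M_\Gamma)_{wv}=[E(v,w)]-2\delta_{vw}.
\]
It is hermitian for the involution of $R(G)$ given by conjugate representations. For trivial $G$ and $D=\C$, the following is the $K$-theory computation of \cite[Section 7]{DCY}.

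\begin{prop}\label{prop:K}
Let $D$ be a separable unital $G$-$C^*$-algebra with $K_1^G(D)=0$, and let $M_\Gamma$ act on $N^{(V)}$, where $N=K_0^G(D)$. Then
\[
K_0^G(B\ot D)\cong\coker M_\Gamma,\qquad K_1^G(B\ot D)\cong\ker M_\Gamma .
\]
The first isomorphism is $R(G)$-linear and sends $[1]$ to the class of $[1_D]\delta_o$.
\end{prop}

\begin{proof}
Let $A=G\ltimes(\cB\ot D)$, with $\QG$ acting on $\cB$. Since $p_o$ is full, $K_*(A)=K_*^G(B\ot D)$. The identity $\varphi(U^v)(1\ot U^v)^*=u\ot p_v$ shows that the closed span of $\varphi(A)(1\ot A)$, which contains $1\ot A$, contains $u_{i_1j_1}\cdots u_{i_nj_n}\ot A$ for all $n$ and all indices. So the action is free, and by \cite{DCYfree} the algebra $A^{\QG}=c_0(V)\ot(G\ltimes D)$ is a full corner of $\QG\ltimes A$. Thus $K_1^{\QG}(A)=0$ and $K_0^{\QG}(A)=N^{(V)}$. Here $[X]\delta_v$ is the class of $p_v\cB\ot X$, for an equivariant finitely generated projective $D$-module $X$.

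The unitary $U^v$ is a $\QG\times G$-equivariant isomorphism
\[
\bigoplus_wE(v,w)\ot p_w\cB\longrightarrow\C^2\ot p_v\cB,\qquad\eta\ot b\longmapsto(y_\eta b,z_\eta b),
\]
where $\C^2$ carries the fundamental representation of $\QG$. So $[u]-2$ acts as $M_\Gamma$. Now apply Theorem \ref{thm:PV}, noting that the forgetful map is $R(G)$-linear.
\end{proof}

\subsection{Pure infiniteness}

A unital $C^*$-algebra $A\neq\C$ is simple and purely infinite if and only if for every non-zero $b\geq0$ there is $d$ with $d^*bd=1$. Unital Kirchberg algebras satisfying the UCT are classified by the triple $(K_0,[1],K_1)$; this is the Kirchberg--Phillips theorem (\cite{Phi}, \cite[Chapter 8]{Ror}). We write $\precsim$ for Cuntz subequivalence. We need one more result, which goes back to Olesen--Pedersen and Kishimoto in the case of crossed products.

\begin{thm}[{\cite[Section 9]{KM}}]\label{thm:KM}
Let $\gamma$ be an action of $\T$ on a separable $C^*$-algebra $A$, such that every non-zero ideal of $A$ has non-zero intersection with $A^\gamma$. Then for every non-zero positive $b\in A$ there is a non-zero positive $h\in A^\gamma$ with $h\precsim b$.
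\end{thm}

\section{Homogeneous spaces of $SU_q(2)$}\label{sec:structure}

In this section $\Gamma$ is an arbitrary $q$-graph. We represent $\cB$ faithfully and non-degenerately on a Hilbert space $\cH$, and set $\cH_v=p_v\cH$.

\subsection{Words in the generators}

Let $E^m(v,w)$ be the Hilbert space with orthonormal basis the paths of length $m$ from $v$ to $w$. We write concatenation as a tensor product, and set
\[
E^m=\bigoplus_{v,w}E^m(v,w),\qquad E^m\boxtimes\cH=\bigoplus_{v,w}E^m(v,w)\ot\cH_w.
\]
Let $\cW_m$ be the Hilbert space with orthonormal basis the words of length $m$ in two letters $\sy,\sz$. For such a word $\omega$ and a path $e_1\cdots e_m$, let $\omega(e_1\cdots e_m)\in\cB$ be the product whose $i$-th factor is $y_{e_i}$ or $z_{e_i}$, according to the $i$-th letter of $\omega$. Extend this linearly. By \eqref{eq:rel1}, \eqref{eq:rel2} and induction, the map
\[
U_m:E^m\boxtimes\cH\to\cW_m\ot\cH,\qquad\xi\ot h\mapsto\sum_\omega\omega\ot\omega(\xi)h
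\]
is unitary.

Put $r_v=\sum_{e\in E_v}e\ot Je\in E^2(v,v)$ and $r=\sy\sz-q\,\sz\sy\in\cW_2$. By \eqref{eq:rel2}, $U_2(r_v\ot h)=r\ot h$ for $h\in\cH_v$. Consequently the unitaries $U_m$ intertwine the insertion of the vectors $r_v$ at a given place in a path with the insertion of $r$ at the same place in a word. Let $F^m(v,w)\subset E^m(v,w)$ be the orthogonal complement of all vectors $\mu\ot r_x\ot\nu$, and $F^m=\bigoplus_{v,w}F^m(v,w)$. Let $\cS_m\subset\cW_m$ be the orthogonal complement of all vectors $\omega\ot r\ot\omega'$. Then
\begin{equation}\label{eq:FS}
U_m(F^m\boxtimes\cH)=\cS_m\ot\cH.
\end{equation}

Let $\inv\omega$ be the number of pairs of positions in $\omega$ with a $\sy$ somewhere before a $\sz$. A vector lies in $\cS_m$ exactly when its coefficient at $\omega\sy\sz\omega'$ is always $q$ times its coefficient at $\omega\sz\sy\omega'$. So $\cS_m$ has the orthonormal basis
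\[
s_{m,j}=\beta_{m,j}^{-1/2}\sum_\omega q^{\inv\omega}\,\omega\quad(0\leq j\leq m),\qquad
\beta_{m,j}=\sum_\omega q^{2\inv\omega}=\prod_{i=1}^j\frac{1-q^{2(m-j+i)}}{1-q^{2i}},
\]
where the sums run over the words with $j$ letters $\sy$. We have $1\leq\beta_{m,j}\leq C_q:=\prod_{i\geq1}(1-q^{2i})^{-1}$, and $\beta_{m,j}$ converges as $m\to\infty$ with $j$ fixed.

For $\xi\in F^m(v,w)$ put
\[
\xi^{(j)}=(\sz^{m-j}\sy^j)(\xi)\in p_v\cB p_w,
\]
with $\xi^{(j)}=0$ for $j>m$. Then $\|\xi^{(j)}\|\leq\|\xi\|$. By \eqref{eq:FS}, every word $\omega$ with $j$ letters $\sy$ satisfies
\begin{equation}\label{eq:words}
\omega(\xi)=q^{\inv\omega}\xi^{(j)}.
\end{equation}
The following identity is the key to the whole section.

\begin{lemma}\label{lem:key}
Let $m\geq1$ and $\xi\in F^m(v,w)$. Write $\xi=\sum_\mu\mu\ot\xi_\mu$, where $\mu$ runs over the paths of length $m-1$ from $v$ and $\xi_\mu\in E(t(\mu),w)$. Then
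\[
\sum_\mu z_{\xi_\mu}^*z_{\xi_\mu}=\sum_{j=0}^{m-1}q^{2j}\beta_{m-1,j}\,\xi^{(j)*}\xi^{(j)}.
\]
\end{lemma}

\begin{proof}
Since $U_{m-1}$ is isometric, the left side equals $\sum_\omega(\omega\sz)(\xi)^*(\omega\sz)(\xi)$, with $\omega$ running over the words of length $m-1$. If $\omega$ has $j$ letters $\sy$, then $\inv(\omega\sz)=\inv\omega+j$. Now use \eqref{eq:words}.
\end{proof}

\begin{lemma}\label{lem:recursion}
Let $\mathbf d_m$ be the row vector $(\dim F^m(o,w))_{w\in V}$, with $\mathbf d_{-1}=0$, and let $\mathbf E$ be the matrix $(\dim E(v,w))_{v,w}$. For all $m\geq0$ we have $\mathbf d_m\neq0$ and $\mathbf d_{m+1}+\mathbf d_{m-1}=\mathbf d_m\mathbf E$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:FS} and $\cH_o\neq0$. The second is clear for $m=0$. For $m\geq1$, contraction of the last two places with $r_w$ maps $\bigoplus_xF^m(o,x)\ot E(x,w)$ to $F^{m-1}(o,w)$, with kernel $F^{m+1}(o,w)$. We must show that it is onto. After tensoring with $\cH_w\neq0$ and summing over $w$, it is unitarily equivalent to the contraction $\cS_m\ot\cW_1\to\cS_{m-1}$ with $r$, tensored with $\cH_o$. That contraction has kernel $\cS_{m+1}$, so it is onto by a dimension count.
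\end{proof}

For an edge $e$, let $L_e$ be the operator on $\bigoplus_mF^m$ which sends $\xi\in F^m$ to the orthogonal projection of $e\ot\xi$ onto $F^{m+1}$. Here $e\ot\xi=0$ if $\xi$ starts at a vertex other than $t(e)$. The adjoint $L_e^*$ is contraction with $e$ in the first place.

By a \emph{polynomial} we mean a formal $*$-polynomial $P$ in the symbols $p_v,z_e$, of the form $p_oQp_o$. It has a value $P(z)\in B$. It also has a value $P(L)$, obtained by replacing $z_e$ by $L_e$ and $p_v$ by the projection onto the vectors starting at $v$. If $P$ has degree $k$, then $P(L)$ maps $F^m(o,w)$ to $F^{m+k}(o,w)$ for every $w$.

\begin{lemma}\label{lem:Fock}
Let $P$ be a polynomial of degree zero. Then
\begin{enumerate}[(1)]
\item $\liminf_m\|P(L)|_{F^m}\|\geq\|P(z)\|$;
\item for fixed $j$, we have $\|P(z)\xi^{(j)}-(P(L)\xi)^{(j)}\|\to0$ as $m\to\infty$, uniformly over $w\in V$ and unit vectors $\xi\in F^m(o,w)$.
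\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_{m,j}=(s_{m,j}^*\ot1)U_m$. This is a coisometry onto $\cH$ which vanishes on the orthogonal complement of $F^m\boxtimes\cH$. For $\xi\in F^m(v,w)$ it sends $\xi\ot h$ to $\beta_{m,j}^{1/2}\xi^{(j)}h$. Put
\[
Z=((\sz\ot s_{m,j})^*\ot1)U_{m+1},\qquad Y=((\sy\ot s_{m,j})^*\ot1)U_{m+1},
\]
and let $T_e:E^m\boxtimes\cH\to E^{m+1}\boxtimes\cH$ be concatenation with $e$ on the left. Then $ZT_e=z_eX_{m,j}$ and $YT_e=y_eX_{m,j}$. By \eqref{eq:rel1} this gives
\[
X_{m,j}T_e^*=z_e^*Z+y_e^*Y.
\]
Fix $j$ and let $m\to\infty$. As $\langle\sz\ot s_{m,j},s_{m+1,j}\rangle=(\beta_{m,j}/\beta_{m+1,j})^{1/2}\to1$, we have $\|Z-X_{m+1,j}\|\to0$. The projection of $\sy\ot s_{m,j}$ onto $\cS_{m+1}$ is $q^{m-j}(\beta_{m,j}/\beta_{m+1,j+1})^{1/2}s_{m+1,j+1}$, so the restriction of $Y$ to $F^{m+1}\boxtimes\cH$ tends to $0$ in norm. Hence the operators
\[
z_eX_{m,j}-X_{m+1,j}(L_e\ot1),\qquad z_e^*X_{m+1,j}-X_{m,j}(L_e^*\ot1),
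\]
defined on $F^m\boxtimes\cH$ and $F^{m+1}\boxtimes\cH$ respectively, tend to $0$ in norm. Applying this letter by letter, we get $\|P(z)X_{m,j}-X_{m,j}(P(L)\ot1)\|\to0$ on $F^m\boxtimes\cH$. Both claims follow.
\end{proof}

\subsection{Traps}

We now isolate the configuration which produces type I ideals. Put $\kappa=(1+q^2)/2$, so that $q^2<\kappa<1$.

\begin{definition}
A finite or infinite sequence of unit vectors $\eta_i\in E(v_{i-1},v_i)$, $i=1,2,\ldots$, is \emph{reduced} if $\eta_{i+1}\perp J\eta_i$ for all $i$. A \emph{trap} is an infinite reduced sequence with $\deg v_i=2$ and $\|J\eta_i\|^2>\kappa$ for all $i\geq1$.
\end{definition}

Since $\langle r_v,\eta\ot\eta'\rangle=\langle J\eta,\eta'\rangle$, a reduced sequence satisfies $\eta_1\ot\cdots\ot\eta_m\in F^m$.

\begin{prop}\label{prop:trap}
If $\Gamma$ has a trap, then $B$ has a non-zero ideal of type I.
\end{prop}

\begin{proof}
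Let $(\eta_i)$ be a trap, $\kappa_i=\|J\eta_i\|^2$ and $\zeta_i=\kappa_i^{-1/2}J\eta_i$. We may take $\zeta_i$ and $\eta_{i+1}$ as the two edges leaving $v_i$. Put $a_i=z_{\eta_i}$ and $b_i=z_{\zeta_i}$. As $J\zeta_i=-q\kappa_i^{-1/2}\eta_i$, relations \eqref{eq:rel2} and \eqref{eq:wick} give
\begin{equation}\label{eq:trap}
a_{i+1}a_{i+1}^*+b_ib_i^*=p_{v_i},\qquad b_i^*b_i=p_{v_{i-1}}-q^2\kappa_i^{-1}a_ia_i^*,\qquad a_{i+1}b_{i+1}\in\C\,b_ia_i.
\end{equation}
Since $q^2\kappa_i^{-1}<q^2\kappa^{-1}<1$, the element $b_i^*b_i$ is invertible in the corner given by $p_{v_{i-1}}$. So $P_i=p_{v_i}-b_i(b_i^*b_i)^{-1}b_i^*$ is a gauge invariant projection with $P_ib_i=0$.

If $P_i=0$, then the polar part of $b_i$ conjugates $p_{v_{i-1}}-b_i^*b_i$ to $p_{v_i}-b_ib_i^*$. Hence $\|a_{i+1}\|^2\leq q^2\kappa^{-1}\|a_i\|^2$. By \eqref{eq:lower} this cannot hold for all $i$, so we may fix $i$ with $P_i\neq0$.

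Put $A_n=P_ia_{i+1}\cdots a_{i+n}$. The last relation in \eqref{eq:trap} gives $A_nb_{i+n}=0$ by induction. Therefore $A_nz_e\in\C A_{n+1}$ for every edge $e$, and the first relation gives $A_nA_n^*=P_i$. It follows that $P_iz_\mu z_\nu^*P_i\in\C P_i$ whenever $\mu$ and $\nu$ have equal length. So $\T$ acts ergodically on $P_i\cB P_i$, which is then generated by a single unitary and is commutative. The ideal generated by $P_i$ is thus of type I. Its intersection with $B$ is non-zero because $p_o$ is full.
\end{proof}

\subsection{Graphs without traps}

In this subsection we assume that $\Gamma$ has no trap. For positive $a\in\cB$, write $a\succeq_np_w$ if there are contractions $x_1,\ldots,x_n\in\cB$ with $\sum_ix_i^*ax_i\geq p_w$. One may take $x_i=x_ip_w$. If $a\succeq_np_w$ and $p_w\succeq_{n'}p_o$, then $a\succeq_{nn'}p_o$. The relation is also stable under small errors: for contractions $x_1,\ldots,x_l$,
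\begin{equation}\label{eq:perturb}
b\succeq_np_w\quad\text{and}\quad b\leq\sum_{i=1}^lx_i^*ax_i+\frac1{2n}\quad\Longrightarrow\quad a\succeq_{2nl}p_w.
\end{equation}

\begin{lemma}\label{lem:transport}
For every $n$ there is $n'$, depending only on $n$ and $q$, with the following property. If $\eta_1,\ldots,\eta_m$ is reduced and $z_{\eta_m}^*z_{\eta_m}\succeq_np_w$, then $z_{\eta_1}^*z_{\eta_1}\succeq_{n'}p_w$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:key} to $\xi=\eta_1\ot\cdots\ot\eta_m$. The left side is $z_{\eta_m}^*z_{\eta_m}$. For $j<m$ we have $\xi^{(j)}=z_{\eta_1}x_j$ with $x_j$ a contraction. So for every $l$,
\[
z_{\eta_m}^*z_{\eta_m}\leq C_q\sum_{j\leq\min(l,m-1)}x_j^*z_{\eta_1}^*z_{\eta_1}x_j+\frac{C_q\,q^{2l+2}}{1-q^2}.
\]
Choose $l$ so that the last term is at most $1/2n$. Then use \eqref{eq:perturb}, repeating each $x_j$ an integer number of times exceeding $C_q$.
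\end{proof}

\begin{lemma}\label{lem:edges}
There is $n_0$ such that $z_\eta^*z_\eta\succeq_{n_0}p_o$ for all $v,v'\in V$ and all unit vectors $\eta\in E(v,v')$.
\end{lemma}

\begin{proof}
We extend $\eta_1=\eta$ to a reduced sequence, stopping as soon as $\|J\eta_i\|^2\leq\kappa$. Suppose that $\|J\eta_i\|^2>\kappa$, and take $\zeta=J\eta_i/\|J\eta_i\|$ as one of the edges leaving $v_i$. Then $\|J\zeta\|^2=q^2/\|J\eta_i\|^2<1$, so $\deg v_i\geq2$ by \eqref{eq:J}. If $\deg v_i=2$, let $\eta_{i+1}$ be the other edge. If $\deg v_i\geq3$, then by \eqref{eq:J} some edge $e\neq\zeta$ leaving $v_i$ has $\|Je\|^2\leq\kappa$, and we take $\eta_{i+1}=e$.

As there is no trap, the process stops at some $\eta_m$, ending at a vertex $w$. By \eqref{eq:wick}, $z_{\eta_m}^*z_{\eta_m}\geq(1-\kappa)p_w$. Lemma \ref{lem:transport} then gives $z_\eta^*z_\eta\succeq_np_w$, with $n$ depending only on $q$.

It remains to find $n'$, independent of $w$, with $p_w\succeq_{n'}p_o$. Each $p_w$ is full, so by the above $z_f^*z_f$ is full for every edge $f$. Only finitely many edges $f$ end at $o$, so there is one $n''$ with $z_f^*z_f\succeq_{n''}p_o$ for all of them. For $w\neq o$, a shortest path $e_1\cdots e_k$ from $w$ to $o$ is reduced, since $e_{i+1}$ and $Je_i$ end at different vertices. By Lemma \ref{lem:transport}, $z_{e_1}^*z_{e_1}\succeq_{n'}p_o$ with $n'$ independent of $w$. As $z_{e_1}^*z_{e_1}=z_{e_1}^*p_wz_{e_1}$, we get $p_w\succeq_{n'}p_o$.
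\end{proof}

\begin{lemma}\label{lem:vectors}
There are $l$ and $n_1$ such that, for all $m\geq1$, $w\in V$ and unit vectors $\xi\in F^m(o,w)$,
\[
\sum_{j=0}^l\xi^{(j)*}\xi^{(j)}\succeq_{n_1}p_o.
\]
In particular $\max_{j\leq l}\|\xi^{(j)}\|\geq\delta:=(n_1(l+1))^{-1/2}$.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{lem:key}. The operator $\sum_\mu|\xi_\mu\rangle\langle\xi_\mu|$ on $\bigoplus_vE(v,w)$ is positive, block diagonal and of trace one, and this space has dimension at most $d_q$. Diagonalising it, we find a unit vector $\eta$ in some $E(v,w)$ with $\sum_\mu z_{\xi_\mu}^*z_{\xi_\mu}\geq d_q^{-1}z_\eta^*z_\eta$. Hence
\[
z_\eta^*z_\eta\leq d_qC_q\sum_{j=0}^l\xi^{(j)*}\xi^{(j)}+\frac{d_qC_q\,q^{2l+2}}{1-q^2}.
\]
Choose $l$ so that the last term is at most $1/2n_0$, and use Lemma \ref{lem:edges} and \eqref{eq:perturb}.
\end{proof}

\begin{prop}\label{prop:core}
With $\delta$ as above, the following hold.
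\begin{enumerate}[(1)]
\item There is $n$ such that $h\succeq_np_o$ for every positive $h\in B^\gamma$ of norm one.
\item Every polynomial $P$ of degree zero satisfies $\limsup_m\|P(L)|_{F^m}\|\leq\delta^{-1}\|P(z)\|$.
\item The algebra $B$ contains no unitary of non-zero degree.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\varepsilon=1/(6n_1(l+1))$. Choose a polynomial $Q$ of degree zero such that $P=Q^*Q$ satisfies $\|P(z)-h\|<\varepsilon$. The operator $P(L)$ is positive and preserves each $F^m(o,w)$. By Lemma \ref{lem:Fock}(1), for large $m$ it has a unit eigenvector $\xi\in F^m(o,w)$, for some $w$, with eigenvalue $\lambda>1-\varepsilon$. By Lemma \ref{lem:Fock}(2), for large $m$ we also have $\|h\xi^{(j)}-\lambda\xi^{(j)}\|<2\varepsilon$ for all $j\leq l$. Hence
\[
\sum_{j=0}^l\xi^{(j)*}\xi^{(j)}\leq\sum_{j=0}^l\xi^{(j)*}h\,\xi^{(j)}+3(l+1)\varepsilon.
\]
Lemma \ref{lem:vectors} and \eqref{eq:perturb} give the claim with $n=2n_1(l+1)$.

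(2) The norm of $P(L)|_{F^m}$ is attained at a unit vector $\xi$ in some $F^m(o,w)$. By Lemmas \ref{lem:vectors} and \ref{lem:Fock}(2),
\[
\delta\|P(L)\xi\|\leq\max_{j\leq l}\|(P(L)\xi)^{(j)}\|\leq\|P(z)\|+o(1).
\]

(3) If there is such a unitary, there is one of degree $k>0$. Approximating it, we get a polynomial $P$ of degree $k$ with $\|P(z)^*P(z)-p_o\|<\delta$ and $\|P(z)P(z)^*-p_o\|<\delta$. By (2), for all large $m$ and all $w$, the map $P(L):F^m(o,w)\to F^{m+k}(o,w)$ is bijective. So $\mathbf d_{m+k}=\mathbf d_m$ for large $m$. Running the recursion of Lemma \ref{lem:recursion} backwards, this holds for all $m\geq-1$. Then $\mathbf d_{k-1}=\mathbf d_{-1}=0$, contrary to that lemma.
\end{proof}

\begin{thm}\label{thm:notrap}
If $\Gamma$ has no trap, then $B$ is simple, and it is either finite dimensional or purely infinite.
\end{thm}

\begin{proof}
A non-zero gauge invariant ideal contains a non-zero positive element of $B^\gamma$, so it equals $B$ by Proposition \ref{prop:core}(1). We pass from this to simplicity by a standard argument.

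Suppose that $I$ is a non-zero maximal ideal. Its stabiliser in $\T$ is a proper closed subgroup $H$, of finite order $k$. The ideals $I_t=\gamma_t(I)$ have zero intersection, so $b\mapsto(t\mapsto\gamma_t^{-1}(b)+I)$ embeds $B$ into $C(\T,B/I)$. An irreducible representation of $B$ is contained in the restriction of an irreducible representation of $C(\T,B/I)$, and the latter factors through evaluation at a point. So every primitive ideal contains, and hence equals, some $I_t$. Thus $t\mapsto I_t$ is a bijection $\T/H\to\Prim B$.

This bijection maps closed sets to closed sets. Indeed, let $C\subset\T/H$ be closed and $t_0\notin C$. For $t\in C$, choose a positive $b\in I_t$ with $b\equiv1$ modulo $I_{t_0}$. Then $(2b-1)_+$ is still $1$ modulo $I_{t_0}$, and it lies in $I_s$ for all $s$ near $t$. A finite product of such elements lies in $\bigcap_{s\in C}I_s$ but not in $I_{t_0}$. So $I_t\mapsto t^k$ is a continuous function on $\Prim B$. By the Dauns--Hofmann theorem it defines a central unitary, which has degree $-k$. This contradicts Proposition \ref{prop:core}(3), so $B$ is simple.

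By Theorem \ref{thm:KM} and Proposition \ref{prop:core}(1), there is one $n$ such that $1\precsim b^{\oplus n}$ for all non-zero positive $b\in B$. Assume that $B$ is infinite dimensional, and fix such a $b$. Then $\overline{bBb}$ has no finite dimensional irreducible representations. By Glimm's lemma \cite[Proposition 4.10]{KR}, it contains $n$ non-zero positive elements $b_1,\ldots,b_n$ which are pairwise orthogonal and equivalent. Hence $1\precsim b_1^{\oplus n}\precsim b$, and $B$ is purely infinite.
\end{proof}

Theorem \ref{thmB} now follows from Theorem \ref{thm:DCY}, Proposition \ref{prop:trap}, Theorem \ref{thm:notrap} and Corollary \ref{cor:UCT}. We record the special case needed in the next section.

\begin{cor}\label{cor:loop}
Suppose that $\Gamma$ has no vertex of degree two, and that $\ell\in E(o,o)$ is a unit vector orthogonal to $J\ell$. Then $B$ is a Kirchberg algebra. Moreover, $B$ has a unique state $\psi$ with $\psi(z_\ell)=1$, and this state is pure.
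\end{cor}

\begin{proof}
There is no trap, and $\ell^{\ot m}\in F^m(o,o)$ for all $m$. The operator $L_\ell^{*n}L_\ell^n$ fixes these vectors, so $\|z_\ell^n\|^2\geq\delta$ for all $n$ by Proposition \ref{prop:core}(2). In particular $B$ is infinite dimensional, and hence a Kirchberg algebra.

The contraction $z_\ell$ has spectral radius one, and its spectrum is invariant under rotations. So $1$ lies in the spectrum, and there is a state $\psi$ with $\psi(z_\ell)=1$. Extend it to $\cB$ by compression with $p_o$, and let $\Omega$ be its GNS vector. Take $\ell$ as one of the edges. Then $z_\ell^*\Omega=\Omega$, and \eqref{eq:rel2} forces $z_e^*\Omega=0$ for all other edges $e$. This determines $\psi$ on all the elements $z_\mu z_\nu^*$. The states with $\psi(z_\ell)=1$ form a face, so $\psi$ is pure.
\end{proof}

\section{The main result}\label{sec:main}

We prove Theorem \ref{thmA} in three steps. We first show that certain fixed point algebras are purely infinite and simple. We then construct graphs with a prescribed matrix $M_\Gamma$. Finally, we choose six matrices.

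\subsection{Fixed point algebras}

Let $G$ be a compact metrisable group.

\begin{definition}
A $q$-graph with an action of $G$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item every vertex $v$ has degree at least three, and $E(v,v)$ contains a $G$-fixed unit vector $\ell_v$ orthogonal to $J\ell_v$;
\item every irreducible representation of $G$ occurs in $E^m(o,o)$ for some $m$.
\end{enumerate}
A unital $G$-$C^*$-algebra $D$ has \emph{property (P)} if, for every finite dimensional unitary representation $H$ of $G$ and every non-zero positive $b\in(B(H)\ot D)^G$, there is a column $d\in(H\ot D)^G$ with $d^*bd=1$.
\end{definition}

Taking $H=\C$, property (P) implies that $D^G$ is either $\C$ or purely infinite and simple.

\begin{prop}\label{prop:admissible}
Let $\Gamma$ be admissible. Then $B$ is a Kirchberg algebra with a $G$-invariant pure state, $B$ has property (P), and $G\ltimes B$ is simple.
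\end{prop}

\begin{proof}
The first assertion is Corollary \ref{cor:loop}, where the state is invariant by uniqueness. For the others, let $\cK$ be the algebra of compact operators on $\bigoplus_{\pi\in\Irr G}H_\pi$. We shall identify $(\cK\ot\cB)^G$ with the algebra of a $q$-graph $\tilde\Gamma$ with vertex set $\Irr G\times V$.

Let $\tilde E((\pi,v),(\pi',w))$ be the Hilbert space of intertwiners $H_{\pi'}\to H_\pi\ot E(v,w)$. Write its elements as $T=\sum_eT_e\ot e$ with $T_e:H_{\pi'}\to H_\pi$, and put $\tilde JT=\sum_eT_e^*\ot Je$. Then $\tilde J^2=-q$. The edges $T^i$ leaving $(\pi,v)$ are isometries which decompose $H_\pi\ot\bigoplus_wE(v,w)$ into irreducible summands. That is,
\begin{equation}\label{eq:Ti}
\sum_{e\in E_v}(T_e^i)^*T_e^j=\delta_{ij}1,\qquad\sum_iT_e^i(T_f^i)^*=\delta_{ef}1.
\end{equation}
The second identity gives $\sum_i\|\tilde JT^i\|^2=\sum_e\|Je\|^2=1+q^2$. The vertex $(\pi,v)$ is joined to $(\pi',w)$ by a path of length $m$ exactly when $\pi'$ occurs in $\pi\ot E^m(v,w)$. So $\tilde\Gamma$ is connected, by (ii). It has the orthogonal loops $1\ot\ell_v$ and $1\ot J\ell_v$, and all degrees are at least three by (i). By Corollary \ref{cor:loop}, $\cB(\tilde\Gamma)$ is simple and purely infinite.

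In $(\cK\ot\cB)^G$ put $\tilde p_{(\pi,v)}=1_\pi\ot p_v$ and $\tilde z_T=\sum_eT_e\ot z_e$. Then $\tilde y_T:=\tilde z_{\tilde JT}^*=\sum_eT_e\ot y_e$, and \eqref{eq:Ti} shows that relations \eqref{eq:rel1} and \eqref{eq:rel2} hold. By simplicity, these elements generate a copy $C$ of $\cB(\tilde\Gamma)$.

By \eqref{eq:Ti} we have $1_\pi\ot z_e=\sum_i\tilde z_{T^i}((T_e^i)^*\ot1)$, and likewise for $y_e$. So the closed span of $C(\cK\ot1)$ is invariant under right multiplication by all $1\ot z_e$ and $1\ot y_e$. It contains each $\cK\ot p_v$, so it equals $\cK\ot\cB$. Averaging over $G$, and noting that $\cK^G$ is the closed span of the $1_\pi$, we get $C=(\cK\ot\cB)^G$.

This algebra is Morita equivalent to $G\ltimes B$, which is therefore simple. To check (P) we may compress $b$ to an irreducible summand and assume that $H=H_\pi$. Then $b\in\tilde p_{(\pi,o)}C\tilde p_{(\pi,o)}$. By pure infiniteness there is $d\in\tilde p_{(\pi,o)}C\tilde p_{(1,o)}=(H_\pi\ot B)^G$ with $d^*bd=\tilde p_{(1,o)}$.
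\end{proof}

The next lemma combines excision of pure states \cite{AAP} with the use of invariant pure states familiar from quasi-product actions \cite{BEK}.

\begin{lemma}\label{lem:tensor}
Let $A$ and $D$ be unital $G$-$C^*$-algebras with property (P). Suppose that $A$ is separable and simple, and has a $G$-invariant pure state $\psi$. Then $A\ot D$, with the diagonal action, has property (P).
\end{lemma}

\begin{proof}
We first find isometries $s_n\in A^G$ with $s_n^*as_n\to\psi(a)1$ for all $a\in A$. Let $\mathcal L=\{a:\psi(a^*a)=0\}$, so that $\ker\psi=\mathcal L+\mathcal L^*$ by purity. Averaging a strictly positive element of $\mathcal L\cap\mathcal L^*$ over $G$, we get an approximate unit $(f_n)$ of this algebra consisting of invariant positive contractions. The elements $e_n=1-f_n$ have norm one, and $\|e_nae_n-\psi(a)e_n^2\|\to0$. Let $g_n\geq0$ be a continuous function on $[0,1]$, supported in $[1-1/n,1]$, with $g_n(1)=1$. By (P) there is $d_n\in A^G$ such that $s_n=g_n(e_n)d_n$ is an isometry. Then $\|e_ns_n-s_n\|\leq1/n$, so the $s_n$ are as required.

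Now let $b\in(B(H)\ot A\ot D)^G$ be non-zero and positive. The GNS representation of $\psi$ is faithful, so $(\id\ot\psi\ot\id)(a^*ba)\neq0$ for some $a\in A$. By density we may take $a$ in a finite dimensional invariant subspace $A_0\subset A$. Give $A_0$ an invariant inner product, and let $\mathbf a\in(A_0^*\ot A)^G$ be the row formed by an orthonormal basis. Then
\[
b'=(\id\ot\psi\ot\id)(\mathbf a^*b\,\mathbf a)\in(B(H\ot A_0)\ot D)^G
\]
is non-zero and positive. By (P) for $D$, there is $d\in(H\ot A_0\ot D)^G$ with $d^*b'd=1$. Put $d'=\mathbf ad\in(H\ot A\ot D)^G$ and $c=d'^*bd'$. Then $(\psi\ot\id)(c)=1$, so $s_n^*cs_n\to1$. For large $n$, the invariant column $d''=d's_n(s_n^*cs_n)^{-1/2}$ satisfies $d''^*bd''=1$.
\end{proof}

\subsection{Graphs with a prescribed matrix}

From now on, $G$ is either trivial or equal to $SU(3)\times SU(2)$. In the second case, let $\rho$ and $\sigma$ be the fundamental representations of the two factors. Then $R(G)$ is the polynomial ring $\Z[\rho,\bar\rho,\sigma]$, and the involution exchanges $\rho$ and $\bar\rho$ and fixes $\sigma$.

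For fixed $q$ the degrees of a $q$-graph are bounded, and the off-diagonal entries of $M_\Gamma$ are classes of actual representations. We get around both restrictions by a version of Higman's linearisation trick \cite{Hig}.

\begin{prop}\label{prop:gadget}
Assume that $G$ is trivial and $|q|\leq1/5$, or that $G=SU(3)\times SU(2)$ and $|q|\leq1/6$. Let $I$ be a countable set, $o\in I$, and $M=T+T^*$, where $T$ is a locally finite $I\times I$ matrix over $R(G)$. Then there is an admissible $q$-graph $\Gamma$ with $V\supset I$ and base vertex $o$, with the following property. For every $R(G)$-module $N$, the kernels of $M$ on $N^{(I)}$ and of $M_\Gamma$ on $N^{(V)}$ are isomorphic, and the inclusion $N^{(I)}\subset N^{(V)}$ induces an isomorphism of their cokernels.
\end{prop}

\begin{proof}
Call $1,\rho,\bar\rho,\sigma$ \emph{labels}; if $G$ is trivial, $1$ is the only label. Write each entry $T_{ji}$ as a finite sum of signed products of labels, and call the summands \emph{terms from $i$ to $j$}. Enumerate $I$ as $i_1,i_2,\ldots$, and add the cancelling terms $1$ and $-1$ from $i_n$ to $i_n$ and from $i_n$ to $i_{n+1}$, whenever these indices exist. If $G$ is non-trivial, also add terms $\pm\rho$ and $\pm\sigma$ from $o$ to $o$. Each $i$ is still involved in only finitely many terms.

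We build a labelled directed graph on a set $I\sqcup X$.
\begin{itemize}
\item For each $i\in I$, take a finite rooted tree, with at most two children at each node, whose leaves are indexed by the terms leaving $i$. Orient it away from the root, and add an arrow from $i$ to the root.
\item For each $i\in I$, take a similar tree for the terms arriving at $i$. Orient it towards the root, and add an arrow from the root to $i$. All arrows so far have label $1$.
\item For each term from $i$ to $j$, join its leaf in the first tree of $i$ to its leaf in the second tree of $j$ by a new directed path. Choose the labels so that their product is the term up to sign. Pad the path with arrows labelled $1$ so that this sign is $(-1)^{n+1}$, where $n$ is the number of arrows inside $X$ on the resulting route from $i$ to $j$.
\end{itemize}
Let $\Phi$, $Y$ and $\Psi$ be the matrices of labels of the arrows from $I$ to $X$, from $X$ to $X$, and from $X$ to $I$, with columns indexed by sources. Each point of $X$ lies on only finitely many directed paths inside $X$. So $1+Y$ has the locally finite inverse $\sum_n(-Y)^n$, and by construction
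\[
-\Psi(1+Y)^{-1}\Phi=T.
\]

On $V=I\sqcup X\sqcup X$ consider the hermitian matrix
\[
M'=\begin{pmatrix}0&\Psi&\Phi^*\\ \Psi^*&0&1+Y^*\\ \Phi&1+Y&0\end{pmatrix}
=\begin{pmatrix}0&\Theta\\ \Theta^*&\Delta\end{pmatrix},
\]
where $\Delta$ is the lower right $2\times2$ block. It has a locally finite inverse, and $-\Theta\Delta^{-1}\Theta^*=T+T^*=M$. So
\begin{equation}\label{eq:schur}
M'=\begin{pmatrix}1&\Theta\Delta^{-1}\\0&1\end{pmatrix}\begin{pmatrix}M&0\\0&\Delta\end{pmatrix}\begin{pmatrix}1&0\\ \Delta^{-1}\Theta^*&1\end{pmatrix},
\end{equation}
which gives the claims about kernels and cokernels for $M'$. It remains to realise $M'$ as $M_\Gamma$.

The diagonal of $M'$ is zero, and its other entries are sums of labels. For each unordered pair $\{v,w\}$ of distinct vertices, pick an order $(v,w)$. Let $E(v,w)$ be a unitary representation with class $M'_{wv}$, and let $E(w,v)$ be its conjugate. For $\eta\in E(v,w)$ set
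\[
J\eta=|q|^{1/2}\bar\eta,\qquad J\bar\eta=-\sgn(q)|q|^{1/2}\eta.
\]
At each point of $X$, the labels of the incoming arrows have total dimension at most $3$, and at most $2$ if $G$ is trivial. The same holds for the outgoing arrows. So the number $c_v=\sum_{w\neq v}\dim E(v,w)$ is at most $4$, respectively $3$. In both cases $c_v+2\leq|q|+|q|^{-1}$, so there is $s_v>0$ with
\[
s_v^2+q^2s_v^{-2}=1+q^2-|q|c_v.
\]
Let $E(v,v)$ have a $G$-fixed orthonormal basis $\ell_v,\ell_v'$, and set $J\ell_v=s_v\ell_v'$ and $J\ell_v'=-qs_v^{-1}\ell_v$. Then \eqref{eq:J} holds and $M_\Gamma=M'$.

Each route from $i$ to $j$ gives a path in $\Gamma$ from $i$ to $j$, through both copies of each of its points in $X$. So $\Gamma$ is connected and all degrees are at least three. If $G$ is non-trivial, the added terms give closed paths at $o$ carrying $\rho$ and $\sigma$. Every irreducible representation of $G$ occurs in a tensor product of copies of these two. So $\Gamma$ is admissible.
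\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

We need presentations of abelian groups by locally finite matrices.

\begin{lemma}\label{lem:presentation}
Let $Z$ be a countable abelian group and $g\in Z$. There is a locally finite integer $\N\times\N$ matrix $C$, injective on $\Z^{(\N)}$, with an isomorphism $\coker C\cong Z$ sending $\delta_1$ to $g$.
\end{lemma}

\begin{proof}
Choose a surjection $\Z^{(\N)}\to Z$ with $\delta_1\mapsto g$, and a basis $r_1,r_2,\ldots$ of its kernel. In the free abelian group on generators $\delta_{i,n}$, $i,n\in\N$, consider the elements $\delta_{i,n}-\delta_{i,n+1}$, together with each $r_n$ written in the generators $\delta_{i,n}$, $i\in\N$. These elements are linearly independent, and the quotient by them is $Z$. Each generator occurs in at most three of them. Enumerate the generators, starting with $\delta_{1,1}$, and the relations.
\end{proof}

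\begin{proof}[Proof of Theorem \ref{thmA}]
The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is Corollary \ref{cor:UCT}. Assume (i). Let $G=SU(3)\times SU(2)$ and $R=R(G)=\Z[\rho,\bar\rho,\sigma]$. Let $C_0$ and $C_1$ be the matrices given by Lemma \ref{lem:presentation} for $(K_0(A),[1])$ and $(K_1(A),0)$. Let $S$ be the shift matrix, $S\delta_n=\delta_{n+1}$. Put
\[
M_1=\begin{pmatrix}0&\bar\rho\\ \rho&0\end{pmatrix},\qquad
M_2=\begin{pmatrix}0&\rho-1\\ \bar\rho-1&0\end{pmatrix},\qquad
M_3=\begin{pmatrix}0&1-\rho S\\ 1-\bar\rho S^*&0\end{pmatrix},
\]
and $M_i=\rho T_i+\bar\rho T_i^*$ for $i=4,5,6$, where
\[
T_4=\sigma(\sigma-1),\qquad T_5=(1-\sigma)C_0+\sigma C_1,\qquad T_6=(1-\sigma)S+\sigma S^*.
\]
All six matrices have the form required in Proposition \ref{prop:gadget}. Take the first index as $o$, and let $B_i=B(\Gamma_i)$ for the resulting admissible graph $\Gamma_i$. Put $D_0=\C$ and $D_i=B_i\ot D_{i-1}$, with the diagonal action of $G$. We claim that $D_6^G\cong A$.

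\smallskip
\noindent\textbf{The action.} The product action of $\QG^6$ on $D_6$ is ergodic and commutes with $G$. It therefore restricts to an ergodic action on $D_6^G$. This algebra contains the elements $y_{\ell_o}$ and $z_{\ell_o}$ of each factor. They are non-zero by \eqref{eq:lower} and have different degrees, so they are linearly independent. Slicing their images under the action gives all entries of $u$ in the corresponding copy of $C(\QG)$. So the action is faithful.

\smallskip
\noindent\textbf{The algebra.} By Proposition \ref{prop:admissible}, Lemma \ref{lem:tensor} and induction, $D_i$ has property (P) for $1\leq i\leq6$. So $D_6^G$ is simple and purely infinite. By Corollary \ref{cor:UCT}, it is a Kirchberg algebra satisfying the UCT. The projection associated with the trivial representation of $G$ is full in the simple algebra $G\ltimes B_1$. Since $B_1\subset D_6$ is a unital equivariant inclusion, it is also full in $G\ltimes D_6$. Its corner is $D_6^G$, so $K_*(D_6^G)\cong K_*^G(D_6)$, and this isomorphism preserves the class of the unit.

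\smallskip
\noindent\textbf{The $K$-theory.} Let $N_i=K_0^G(D_i)$, so that $N_0=R$, $[1]=1$ and $K_1^G(D_0)=0$. Suppose that $K_1^G(D_{i-1})=0$. By Propositions \ref{prop:K} and \ref{prop:gadget}, $N_i$ and $K_1^G(D_i)$ are the cokernel and kernel of $M_i$ with coefficients in $N_{i-1}$. The new unit class is the previous one placed in the first coordinate.
\begin{enumerate}[1.]
\item The matrix $M_1$ is injective, and $N_1=R/(\bar\rho)\oplus R/(\rho)$ with $[1]=(1,0)$.
\item On $R/(\bar\rho)$, the element $\rho-1$ is injective and $\bar\rho-1$ is bijective. On $R/(\rho)$ the roles are exchanged. So $M_2$ is injective, and
\[
N_2=R/(\rho-1,\bar\rho)\oplus R/(\rho,\bar\rho-1),\qquad[1]=(1,0).
\]
\item The map $1-\bar\rho S^*$ is bijective, since $S^*$ is locally nilpotent. The map $1-\rho S$ is injective, and its cokernel is the inductive limit of copies of $N_2$ along multiplication by $\rho$. So $M_3$ is injective, and $N_3=R/(\rho-1,\bar\rho)=\Z[\sigma]$ with $[1]=1$.
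\end{enumerate}
On $N_3$, and on all the modules obtained from it below, $\rho$ acts as $1$ and $\bar\rho$ as $0$. Hence $M_i$ acts as $T_i$ for $i=4,5,6$.
\begin{enumerate}[1.,start=4]
\item The map $T_4$ is injective, and $N_4=\Z\oplus\Z$ with $[1]=(1,1)$. Here $\sigma$ acts as $0$ on the first summand and as $1$ on the second.
\item The map $T_5$ acts as $C_0\oplus C_1$. It is injective, and $N_5=K_0(A)\oplus K_1(A)$ with unit class $([1_A],0)$. Again $\sigma$ acts as $0$ and $1$ on the two summands.
\item The map $T_6$ acts on $K_0(A)^{(\N)}$ as $S$, which is injective with cokernel $K_0(A)\delta_1$. It acts on $K_1(A)^{(\N)}$ as $S^*$, which is surjective with kernel $K_1(A)\delta_1$.
\end{enumerate}
Therefore $(K_0(D_6^G),[1],K_1(D_6^G))\cong(K_0(A),[1],K_1(A))$. By the Kirchberg--Phillips theorem, $D_6^G\cong A$. This proves (iii).
\end{proof}

\section{Cuntz--Krieger algebras and further questions}\label{sec:one}

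\subsection{Ergodic actions of one copy of $SU_q(2)$}

The following is a more precise form of Theorem \ref{thmC}.

\begin{thm}\label{thm:graph}
Let $0<|q|\leq1/5$, and let $A$ be a simple unital $C^*$-algebra with finitely generated $K$-theory. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ admits an ergodic action of $SU_q(2)$;
\item $A$ is a matrix algebra, or a Kirchberg algebra satisfying the UCT with $K_1(A)$ free and $\rk K_1(A)\leq\rk K_0(A)$;
\item $A$ is isomorphic to the $C^*$-algebra of a countable directed graph.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (ii) and (iii) is the known description of simple unital graph algebras and of the range of their $K$-theory \cite{EKTW}, combined with the Kirchberg--Phillips theorem.

Assume (i), and suppose that $A$ is not a matrix algebra. Being simple and unital, it then has no non-zero ideal of type I. By Theorem \ref{thmB}, it is a Kirchberg algebra satisfying the UCT. Write $A=B(\Gamma)$. By Proposition \ref{prop:K}, $K_1(A)=\ker M_\Gamma\subset\Z^{(V)}$ is free. Since $M_\Gamma$ is symmetric, the standard pairing on $\Z^{(V)}$ gives an embedding
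\begin{equation}\label{eq:pairing}
K_1(A)\hookrightarrow\Hom(K_0(A),\Z).
\end{equation}
This proves (ii).

Assume (ii). Matrix algebras carry the ergodic adjoint actions of the irreducible representations, so let $A$ be a Kirchberg algebra. Write $K_1(A)=\Z^b$ and $K_0(A)=\Z^a\oplus\bigoplus_i\Z/n_i$, with $a\geq b$ and $n_i\geq2$. Let $M$ be the direct sum of the following symmetric integer matrices:
\begin{itemize}
\item the Cartan matrices of type $A_{n_i-1}$, which are injective with cokernel $\Z/n_i$;
\item $b$ zero matrices of size one;
\item $a-b$ copies of $S+S^*$, which is injective with cokernel $\Z$.
\end{itemize}
Then $\ker M\cong K_1(A)$ and $\coker M\cong K_0(A)$. Choose a finitely supported column $x$ representing $[1_A]$, and put
\[
M^+=\begin{pmatrix}M&-x&0\\-x^t&0&1\\0&1&0\end{pmatrix}.
\]
Eliminating the lower right $2\times2$ block as in \eqref{eq:schur} leaves $M$, so $M^+$ has the same kernel and cokernel. Let $o$ be the last index. The middle column shows that $\delta_o$ represents $[1_A]$.

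The matrix $M^+$ is locally finite and symmetric with even diagonal, so it has the form $T+T^*$. Apply Proposition \ref{prop:gadget} with $G$ trivial. By Corollary \ref{cor:loop} and Proposition \ref{prop:K}, $B(\Gamma)$ is a Kirchberg algebra with the same invariant as $A$, and it satisfies the UCT by Corollary \ref{cor:UCT}. So $B(\Gamma)\cong A$.
\end{proof}

\begin{remark}
Some restriction on $q$ is necessary in Theorem \ref{thmC}. For $|q|$ close to $1$, all homogeneous spaces of $SU_q(2)$ are of type I \cite[Sections 4 and 7]{DCY}. We do not claim that the constants $1/5$ and $1/6$ are optimal.
\end{remark}

\subsection{Questions}

The quantum groups of \cite{FGS} are of Kac type, whereas $SU_q(2)$ is not. Our actions on $O_A$ are obtained through classification, and we do not claim that they are isometric for the log-Laplacian. In particular they do not decide when $\QG_A^\infty$ itself acts ergodically. This suggests the following question.

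\begin{quest}
Does every unital Kirchberg algebra satisfying the UCT admit an ergodic action of a compact quantum group of Kac type?
\end{quest}

The embedding \eqref{eq:pairing} does not use finite generation, so one copy of $SU_q(2)$ cannot act ergodically on a Kirchberg algebra with $K_0=0$ and $K_1\neq0$.

\begin{quest}
For small $|q|$, what is the least $k$ such that $SU_q(2)^k$ acts ergodically on every unital Kirchberg algebra satisfying the UCT? We have shown that $2\leq k\leq6$.
\end{quest}

\end{document}
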